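\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The sharp threshold for a graph with no\\ induced $4$-cycle to be split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morris, Samotij, and Saxton proved that a typical graph with $n$ vertices, $m$ edges, and no induced $4$-cycle is close to a split graph when $n^{4/3}(\log n)^4\le m\ll n^2$. They conjectured that it is exactly split once $m\gg n^{4/3}(\log n)^{1/3}$. We disprove this conjecture and find the true threshold, which is sharp and lies at $m^*=c^*(n\log n)^{4/3}$ for an explicit constant $c^*=0.0500\ldots$ Almost all such graphs are split for every $m$ between $(1+\eps)m^*$ and $\binom n2$, and almost none are if $n\ll m\le(1-\eps)m^*$. We also show that $n^{4/3}(\log n)^{1/3}$ is the correct threshold for being close to a split graph. Between the two thresholds a split graph coexists with a sparse graph, and $c^*$ comes from an asymptotically sharp weighted count of sparse $C_4$-free graphs.
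\end{abstract}

\maketitle

\section{Introduction}

A class of graphs defined by a forbidden subgraph often has a simple subclass that accounts for almost all of its members. The first theorem of this type, that almost all triangle-free graphs are bipartite, is due to Erd\H os, Kleitman, and Rothschild~\cite{EKR}. If the number $m$ of edges is prescribed as well as the number $n$ of vertices, then such structure emerges only when $m$ is large enough, and one would like to know precisely when. For triangle-free graphs this was settled by Osthus, Pr\"omel, and Taraz~\cite{OPT}, who found a sharp threshold at $m=\frac{\sqrt3}4n^{3/2}(\log n)^{1/2}$. Larger cliques were treated by Balogh, Morris, Samotij, and Warnke~\cite{BMSW}. Much less is known about forbidden \emph{induced} subgraphs. In this paper we find the sharp threshold for the induced $4$-cycle.

\subsection{The typical structure of induced-$C_4$-free graphs}

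Let $\FF_{n,m}$ be the family of graphs on $[n]$ with $m$ edges and no induced $4$-cycle. It contains the family $\cS_{n,m}$ of \emph{split} graphs with $m$ edges, those whose vertex set is the union of a clique and an independent set. Pr\"omel and Steger~\cite{PS} proved that, with no restriction on the number of edges, almost all induced-$C_4$-free graphs are split.

The sparse case was first studied by Morris, Samotij, and Saxton~\cite{MSS}. Call $G$ \emph{$\eps$-close to split} if some set $A$ of vertices spans at least $(1-\eps)\binom{|A|}2$ edges and meets all but at most $\eps e(G)$ edges of $G$. We write a.a.s.\ for `with probability $1-o(1)$'.

\begin{thm}[{\cite[Theorem~1.2(b),(c)]{MSS}}]\label{thm:MSS}
For every $\eps>0$ there is $\delta>0$ such that a uniformly random $G\in\FF_{n,m}$ is a.a.s.\ not $1/4$-close to split if $n\ll m\le\delta n^{4/3}(\log n)^{1/3}$, and is a.a.s.\ $\eps$-close to split if $n^{4/3}(\log n)^4\le m\le\delta n^2$.
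\end{thm}

They conjectured~\cite[Conjecture~6.1]{MSS} that $G$ is a.a.s.\ exactly split whenever
\[
n^{4/3}(\log n)^{1/3}\ll m\le\tbinom n2-\Omega(n^2),
\]
and expected the upper restriction on $m$ could be relaxed. Recently van der Poel~\cite[Theorem~1.7]{vdP} confirmed the conjecture for $m\sim\gamma\binom n2$ with $\gamma\in(0,1)$ fixed. As far as we know, nothing beyond~\cite{MSS} was known in the sparse range.

Our main theorem shows that the conjectured threshold is too small by a factor of $\log n$, and that the conclusion holds in the whole range above the correct one. Set
\[
\kappa=\frac{3^{-1/3}}8,\qquad c^*=\kappa\cdot\max_{0<\alpha<1}\frac{\alpha^{4/3}}{\log\frac1{1-\alpha}}=0.0500\ldots,\qquad m^*=c^*(n\log n)^{4/3}.
\]

\begin{thm}\label{thm:main}
Fix $\eps>0$ and let $G$ be uniformly random in $\FF_{n,m}$.
\begin{enumerate}[label=(\alph*)]
\item If $n\ll m\le(1-\eps)m^*$, then a.a.s.\ $G$ is not split.
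\item If $(1+\eps)m^*\le m\le\binom n2$, then a.a.s.\ $G$ is split.
\end{enumerate}
\end{thm}

Our second result closes the gap in Theorem~\ref{thm:MSS}. It also determines, up to a constant factor, how far $G$ is from being split between the two thresholds.

\begin{thm}\label{thm:approx}
There is a constant $C$ such that the following holds for a uniformly random $G\in\FF_{n,m}$.
\begin{enumerate}[label=(\alph*)]
\item For every $m$, a.a.s.\ some clique of $G$ meets all but at most $Cn^{4/3}(\log n)^{1/3}$ edges. In particular, $G$ is a.a.s.\ $\eps$-close to split if $m\ge(C/\eps)n^{4/3}(\log n)^{1/3}$.
\item If $\eps>0$ is fixed and $\eps n^{4/3}(\log n)^{1/3}\le m\le(1-\eps)m^*$, then a.a.s.\ one must add or delete $\Omega(n^{4/3}(\log n)^{1/3})$ edges to make $G$ split.
\end{enumerate}
\end{thm}

The conjecture fails because of disjoint unions. Confining a split graph to $(1-\alpha)n$ vertices reduces the number of choices by a factor of about $(1-\alpha)^m$. The other $\alpha n$ vertices can then carry a $C_4$-free graph with $\Theta(n^{4/3}(\log n)^{1/3})$ edges, each of which has polynomially more choices than an edge of a split graph. The gain is $\exp(\kappa(\alpha n\log n)^{4/3})$, and $m^*$ is the point beyond which no $\alpha$ makes the exchange profitable. At that point the best choice is $\alpha=0.423\ldots$ Disjoint unions of a structured part and a sparse part also appear, at constant density, among graphs with no induced star~\cite{vdP}.

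\subsection{Counting sparse $C_4$-free graphs}

Here and below, \emph{$C_4$-free} means having no $4$-cycle at all, induced or not. Let $\CC_n$ be the family of $C_4$-free graphs on $[n]$ with maximum degree at most $n^{2/5}$ and at most $n^{4/3}\log n$ edges. The constant $\kappa$ arises as follows.

\begin{thm}\label{thm:gas}
We have
\[
\log\sum_{G\in\CC_n}n^{-e(G)/3}=(\kappa+o(1))(n\log n)^{4/3}.
\]
The same holds if the sum is restricted to graphs with at most $n^{4/3}(\log n)^{1/3}$ edges.
\end{thm}

The scale $n^{4/3}(\log n)^{1/3}$ goes back to Kohayakawa, Kreuter, and Steger~\cite{KKS}, whose work gives a lower bound of the right order. Sharp exponents for $H$-free graphs at densities within a constant factor of the $2$-density threshold, which for $C_4$ is $n^{-2/3}$, were studied in~\cite{JPPS,KP}. Theorem~\ref{thm:gas} concerns graphs that are denser by a factor of $(\log n)^{1/3}$. Its upper bound uses a weighted version of the Kleitman--Winston algorithm~\cite{KW}. Its lower bound integrates a local estimate for a Gibbs measure, in the spirit of the occupancy method of Davies, Jenssen, Perkins, and Roberts~\cite{DJPR}.

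\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects some tools, including the container theorem for $\FF_{n,m}$ from~\cite{MSS}. In Section~\ref{sec:gas} we prove Theorem~\ref{thm:gas} and deduce Theorems~\ref{thm:main}(a) and~\ref{thm:approx}(b). In Section~\ref{sec:separate} we show that a sparse induced-$C_4$-free graph can be counted as if it were the disjoint union of a split graph and a graph of small maximum degree. In Section~\ref{sec:small} we show that the second part rarely has many edges. Section~\ref{sec:approx} contains the approximate structural results, and Section~\ref{sec:exact} completes the proofs of the main theorems. We finish with some open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large and $L=\log n$. We identify graphs with their edge sets and ignore rounding where it is harmless. We write $N[x]$ for $N(x)\cup\{x\}$, and $f\asymp g$ for $f=\Theta(g)$. Taking disjoint unions gives
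\begin{equation}\label{eq:union}
|\FF_{n_1+n_2,m_1+m_2}|\ge|\FF_{n_1,m_1}|\cdot|\FF_{n_2,m_2}|.
\end{equation}

\subsection{Weights and costs}

Given $\lambda>0$, the \emph{weight} of a graph $G$ is $\lambda^{e(G)}$. We bound the total weight of a family by describing its members in stages. Each stage gives some information and may \emph{reveal} some edges. A stage has \emph{cost} at most $c$ if, whatever the earlier stages produced, the sum of $\lambda^{\#\text{newly revealed edges}}$ over its possible outcomes is at most $e^c$. If every edge is eventually revealed, then the logarithm of the total weight is at most the sum of the costs. Costs are increasing in $\lambda$.

Listing $t$ vertices or edges costs $O(tL)$ when $\lambda=O(1)$. Revealing edges that lie in a known set $M$ of pairs costs at most $\lambda|M|$. If there are at most $t$ such edges, then it also costs at most
\begin{equation}\label{eq:cost}
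t\log\big(e+e\lambda|M|/t\big),
\end{equation}
since $\sum_{i\le t}\binom{|M|}i\lambda^i\le\theta^{-t}e^{\theta\lambda|M|}$ for $\theta=t/(t+\lambda|M|)$.

\subsection{Cliques and independent sets}

The first three parts of the following fact are immediate from the definition. For the second sentence of (iii), delete a maximal family of disjoint non-edges.

\begin{fact}\label{fact}
Let $G$ be an induced-$C_4$-free graph on $n$ vertices.
\begin{enumerate}[label=(\roman*)]
\item The common neighbours of two non-adjacent vertices form a clique.
\item Two adjacent vertices outside a clique have nested neighbourhoods in it.
\item The ends of $\nu$ disjoint non-edges span at least $\nu^2/2$ non-edges. Hence a set that spans $t$ non-edges contains a clique missing at most $\sqrt{8t}$ of its vertices.
\item \textup{(Farber~\cite{Fa})} $G$ has at most $n^2$ maximal cliques.
\item \textup{(Gy\'arf\'as, Hubenko, and Solymosi~\cite{GHS})} If $e(G)\ge\alpha n^2$, then $G$ has a clique of size at least $0.4\alpha^2n$.
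\end{enumerate}
\end{fact}

\begin{lemma}[Kleitman and Winston~\cite{KW}]\label{lem:KW}
Let $\Gamma$ be a graph on at most $n$ vertices and let $z\ge1$. Suppose that every set $X$ with $|X|>z$ has a vertex whose closed neighbourhood contains at least $\rho|X|$ vertices of $X$. Then every independent set $N$ has a subset $T$ of size at most $\lceil L/\rho\rceil$, its \emph{fingerprint}, such that $N\setminus T$ lies in a set of size at most $z$ determined by $\Gamma$ and $T$.
\end{lemma}

\begin{proof}
Start with $X=V(\Gamma)$. While $|X|>z$, take the first vertex of maximum degree in $\Gamma[X]$. If it lies in $N$, add it to $T$ and delete its closed neighbourhood from $X$. Otherwise delete only the vertex itself.
\end{proof}

\subsection{Split graphs}

For $0<p<1$ put $q=1-p$, $\lambda=p/q$, and $\Lambda=\log(1/pq)$. The split graphs on $[n]$ with a given clique of size $\ell$ and independent complement have total weight $w(\ell)=\lambda^{\binom\ell2}(1+\lambda)^{\ell(n-\ell)}$. Regarding $\ell$ as real, we have
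\begin{equation}\label{eq:w}
w(\ell)=w(\ell^*)\,e^{-\Lambda(\ell-\ell^*)^2/2},\qquad\text{where}\qquad\ell^*=\frac12+\frac{(n-1)\log(1/q)}\Lambda.
\end{equation}
Let $\ell_0=\min\{\ell^*,n-\ell^*\}$ and $\bar m=\min\{m,\binom n2-m\}$. We say that $p$ (or $\lambda$) is \emph{matched} to $(n,m)$ if $m=\binom{\ell^*}2+p\ell^*(n-\ell^*)$. The following routine estimates are proved in Appendix~\ref{app}; see also~\cite[Proposition~4.4]{MSS}.

\begin{lemma}\label{lem:split}
If $\bar m\ge n^{1/100}$, then a matched $p$ exists, and it satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item $\ell_0\asymp pqn/\Lambda$ and $\bar m\asymp\Lambda\ell_0^2$.
\item $\sum_a\binom naw(a)$ and $w(\ell^*)$ are both at most $n^{O(1)}\lambda^m|\cS_{n,m}|$.
\item If $m=n^{4/3+o(1)}$, then $\lambda^2\sim mL/(3n^2)$,
\[
\log w(\ell^*)=\frac{\lambda^2n^2}{2\log(1/\lambda)}+O(n^{1.1}),\qquad\text{and}\qquad|\cS_{n,m}|=\bigg(\frac{(3e+o(1))n^2}{mL}\bigg)^{m/2}.
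\]
\end{enumerate}
\end{lemma}

In particular, if $m=n^{4/3}L^{O(1)}$, $m/2\le m'\le2m$, and $n/L^5\le s\le n$, then
\begin{equation}\label{eq:shift}
|\cS_{s,m'}|=|\cS_{n,m}|\,(s/n)^m\,n^{(m'-m)/3}\exp\big(o(m)+O(|m-m'|\log L)\big).
\end{equation}

\subsection{Containers}

Call a pair $(M,E)$ of disjoint graphs on $[n]$ an \emph{$\eta$-container} if there is a set $U$, of size $u$ say, such that $e(E)\le\binom u2$, $e(E[U])\ge(1-\eta)\binom u2$, and $e(M-U)\le7\sqrt\eta\,un$. It \emph{contains} $G$ if $E\subseteq G\subseteq E\cup M$. Note that $e(M)\le5un$ when $\eta\le1/4$.

\begin{thm}[{\cite[Theorem~5.1]{MSS}}]\label{thm:cont}
For every $\eta>0$ there is $c>0$ such that, if $n^{4/3}L^4\le m\le cn^2$, then some $e^{o(m)}$ $\eta$-containers together contain all but an $e^{-cm}$ proportion of $\FF_{n,m}$.
\end{thm}

\begin{cor}\label{cor:crude}
Let $\lambda$ be smaller than a suitable absolute constant. The split graphs on $[n]$, together with the induced-$C_4$-free graphs on $[n]$ with at least $n^{4/3}L^4$ edges, have total weight $\exp\big(O(n+\lambda^2n^2/\log(1/\lambda))\big)$. For all induced-$C_4$-free graphs the same bound holds with an extra term $O(n^{4/3}L^5)$ in the exponent.
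\end{cor}

\begin{proof}
Take $\eta=1/4$. For $n^{4/3}L^4\le m\le cn^2$, half of $\FF_{n,m}$ lies in at most $2^{m-1}$ containers. Weighting each container with $2\lambda$ in place of $\lambda$ gives
\[
\lambda^m|\FF_{n,m}|\le\max_u\,(2\lambda)^{\frac34\binom u2}e^{10\lambda un}=\exp\big(O(n+\lambda^2n^2/\log(1/\lambda))\big).
\]
The split graphs obey the same bound up to a factor $2^n$. If $m>cn^2$, then $\lambda^m2^{n^2}\le1$. The graphs with fewer than $n^{4/3}L^4$ edges can be listed.
\end{proof}

\section{Sparse $C_4$-free graphs and the non-split regime}\label{sec:gas}

In this section we prove Theorem~\ref{thm:gas} and deduce the two negative statements of the introduction. Put $D_*=(nL/3)^{1/3}$, and for $0\le D\le D_*$ put $\lambda_D=n^{-2/3}e^{D^3/n}$. Then $\lambda_{D_*}=n^{-1/3}$ and $3D_*^4/8=\kappa(nL)^{4/3}$. We write $d_x$ for the degree of $x$ in $G$.

\subsection{The upper bound}

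\begin{prop}\label{prop:upper}
Uniformly in $0\le D\le D_*$, we have $\log\sum_{G\in\CC_n}\lambda_D^{e(G)}\le3D^4/8+o(D_*^4)$.
\end{prop}

We shall add the vertices one at a time. The next lemma deals with a single step.

\begin{lemma}\label{lem:vertex}
Let $H$ be a $C_4$-free graph on $i$ vertices, where $n/L\le i\le n$, with degrees $h_x\le n^{2/5}$. Let $a=(iD/n)^2$ and $\mu_x=\min\{\lambda_D,n^{-2/3}e^{ah_x/i}\}$. Then
\[
\sum_N\prod_{x\in N}\mu_x\le\exp\big(a^2/(2i)+o(D_*^4/n)\big),
\]
where the sum is over all sets $N$ in which no two vertices have a common neighbour.
\end{lemma}

\begin{proof}
Fix a large integer $J$, and put $\eps=1/J$ and $t=n^{1/3}L$. Let $B(x)$ consist of $x$ and the vertices that share a neighbour with $x$. Define $\Phi(X,b)=\sum_{y\in X}\mu_ye^{-bh_y/i}$.

\begin{claim}
If $X\ne\emptyset$, $0\le b\le a$, and $\Phi(X,b)\le t$, then some $x\in X$ satisfies
\[
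\Phi\big(X\setminus B(x),\,b-(1-\eps)h_x\big)\le t.
\]
\end{claim}

Let $q_y\le n^{-1/3}$ be the terms of $\Phi(X,b)$, with $q_y=0$ for $y\notin X$, and let $s=\sum_yq_yh_y$. Since $h_xh_y/i=o(1)$, decreasing $b$ by $(1-\eps)h_x$ increases $\Phi$ by at most $(1-\eps/2)h_xs/i$, and by at most a factor $1+o(1)$.

Suppose first that $s\ge2n^{-1/3}i/\eps$. As $H$ is $C_4$-free, the Cauchy--Schwarz inequality gives
\[
\sum_xq_x\sum_{y\in B(x)}q_y\ge\sum_w\Big(\sum_{x\in N(w)}q_x\Big)^2-\sum_xq_x^2h_x\ge\frac{s^2}i-n^{-1/3}s\ge\Big(1-\frac\eps2\Big)\frac{s^2}i.
\]
Hence some $x\in X$ has $\sum_{y\in B(x)}q_y\ge(1-\eps/2)h_xs/i$, and this $x$ works. If $s$ is smaller, then separating the vertices with $ah_y\le i$ from the others gives $\Phi(X,b)\le en^{1/3}+as/i\le t/2$, and any $x$ works. This proves the claim.

Given $N$, start with $X=V(H)$ and $b=a$, so that $\Phi(X,b)\le n^{1/3}$. While $X\neq\emptyset$ and $b>0$, take the first $x$ provided by the claim. If $x\notin N$, delete it from $X$. If $x\in N$, \emph{accept} it, delete $B(x)$ from $X$, and decrease $b$ by $(1-\eps)h_x$.

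Let $a_j=(1-j/J)a$. For $0\le j<J$, let $N_j$ be the set of vertices accepted while $a_{j+1}<b\le a_j$, and let $N_J$ be the rest of $N$. The sets $N_0,\dots,N_{j-1}$ determine the set $X$ at the first moment when $b\le a_j$ or the algorithm stops. This set contains $N_j$ and satisfies $\Phi(X,a_j)\le t$. Consequently,
\[
\sum_N\prod_{j=0}^J\prod_{x\in N_j}\mu_xe^{-a_jh_x/i}\le e^{(J+1)t}.
\]
For $j<J$ we have $(1-\eps)\sum_{x\in N_j}h_x\le a/J+n^{2/5}$, and so
\[
\sum_j\sum_{x\in N_j}\frac{a_jh_x}i\le\frac{1+\eps}{1-\eps}\cdot\frac{a^2}{2i}+o(n^{1/3}).
\]
Since $a^2/i\le D_*^4/n$, $t=o(D_*^4/n)$, and $J$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix an ordering $v_1,\dots,v_n$ of the vertices. If $x$ precedes $v_{i+1}$ and is adjacent to it, give this edge the weight $\mu_x$ defined in Lemma~\ref{lem:vertex} for $H=G[v_1,\dots,v_i]$. When $i<n/L$, give it the weight $n^{-2/3}$ instead. Let $\mu(G)$ be the product of the weights of the edges. By the lemma,
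\[
\log\sum_{G\in\CC_n}\mu(G)\le\sum_{i\le n}\frac{(iD/n)^4}{2i}+o(D_*^4)=\frac{D^4}8+o(D_*^4).
\]
Now fix $G$ and choose the ordering at random. By Hoeffding's inequality, with probability at least $1-1/n$ every $x$ has $id_x/n+O(n^{1/4})$ neighbours among the first $i$ vertices, for every $i$. In this case, for $i=\sigma n\ge n/L$,
\[
\log(\lambda_D/\mu_x)=\frac{D^2}n\big(D-\sigma^2d_x\big)_++o(1).
\]
For given $x$ and $v$, the probability that $v=v_{i+1}$ and $x$ precedes it is $i/(n(n-1))$. All the logarithms lie in $[0,L]$, so the terms with $i<n/L$ contribute $o(1)$ per edge. Therefore
\[
\Ex\log\frac{\lambda_D^{e(G)}}{\mu(G)}\le\sum_xd_x\bigg(\frac{D^2}n\int_0^\infty\sigma(D-\sigma^2d_x)_+\,d\sigma+o(1)\bigg)\le\frac{D^4}4+o(D_*^4).
\]
Some ordering does at least as well as the average, and there are only $n!=e^{o(D_*^4)}$ orderings.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
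The upper bound is the case $D=D_*$ of Proposition~\ref{prop:upper}. For the lower bound, fix a small $\zeta>0$, put $\xi=\zeta L/D_*$, and let $0\le D\le D_1=(1-15\zeta)^{1/3}D_*$. Let $\Omega\subseteq\CC_n$ be the family of $C_4$-free graphs with maximum degree at most $2D_*$. Choose $G\in\Omega$ with probability
\[
\frac1{Z(D)}\,\lambda_D^{e(G)}\exp\Big(-\xi\sum_x(d_x-D)^2\Big),
\]
where $Z(D)$ is the normalising constant. Put $\sigma_1=\Ex[d_v-D]$ and $\sigma_2=\Ex[(d_v-D)^2]$. For a pair $f=xw$, let
\[
\lambda_f(G)=\lambda_D\exp\big(-2\xi(d_x+d_w-2D+1)\big)
\]
if $f\notin G$ and $G+f\in\Omega$, and let $\lambda_f(G)=0$ otherwise. This quantity is non-increasing in $G$ and is at most $\lambda_De^{4\xi D}\le n^{-1/3-\zeta}$. Moreover, $\Pr(f\in G)=\Ex\lambda_f(G)$, and this remains true after conditioning on any pairs other than $f$.

\begin{claim}
$(3D^2/n+4\xi)\sigma_1\ge-O(L\sigma_2/D_*^2)-o(L)$.
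\end{claim}

Fix two vertices $v$ and $y$. Let $\cE$ be the event that $vy\notin G$ and $d_v,d_y\le2D_*-1$. By Markov's inequality, $\Pr(\cE^c)=O(\sigma_2/D_*^2)+o(1)$. The left-hand side of the claim is always $O(L)$, so we may assume that $\Pr(\cE)\ge1/2$.

On $\cE$, let $P$ be the set of pairs $xw$ with $x\in N(v)$ and $w\in N(y)$, and let $Y=|G\cap P|$. If $Y=0$, then $G+vy\in\Omega$. Condition on all pairs outside $P$, and put $z=\sum_{f\in P}\lambda_f(G\setminus P)$. The conditional probability that $Y=0$ is at least $e^{-z}$.

We next compare $z$ with the conditional mean of $Y$, which is the conditional mean of $\sum_{f\in P}\lambda_f(G)$. At most $8D_*Y$ pairs of $P$ meet an edge of $G\cap P$. Suppose that $f\in P$ meets no such edge and yet $\lambda_f(G)\ne\lambda_f(G\setminus P)$. Then $f=st$ lies in a $4$-cycle $sxwt$ of $G+f$ in which $xw\in G\cap P$, with $x\in N(v)$ and $w\in N(y)$, and in which $sx,tw\notin P$. This forces $s$ to be the unique common neighbour of $v$ and $x$, and $t$ to be that of $y$ and $w$. So there are $O(Y)$ such pairs. It follows that $z$ is at most $1+O(D_*n^{-1/3-\zeta})=1+o(1)$ times the conditional mean of $Y$.

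Counting paths of length three and using symmetry, we get
\[
\Ex[Y1_\cE]\le\frac1{n(n-1)}\,\Ex\sum_x\sum_{w\in N(x)}d_xd_w\le\frac{\Ex d_v^3}{n-1}\le\frac{D^3+3D^2\sigma_1+4D_*\sigma_2}{n-1}.
\]
On the other hand,
\[
\frac{2D_*}{n-1}\ge\Pr(vy\in G)\ge\Ex\Big[1_\cE\,\lambda_D\exp\big(-2\xi(d_v+d_y-2D+1)-z\big)\Big].
\]
We apply Jensen's inequality conditionally on $\cE$, take logarithms, and multiply by $\Pr(\cE)$. Since $\xi D_*$ and $D^3/n$ are $O(L)$, this gives
\[
D^3/n\le4\xi\sigma_1+\Ex[z1_\cE]+O\big(L\,\Pr(\cE^c)\big)+o(L).
\]
The claim follows on substituting the bound for $\Ex[Y1_\cE]$.

Let $\phi(D)=3D^4/8-\log Z(D)$. Differentiating and using the claim, we find that
\[
\phi'(D)=-\frac n2\Big(\frac{3D^2}n+4\xi\Big)\sigma_1\le O(nL\sigma_2/D_*^2)+o(D_*^3).
\]
By Jensen's inequality and Proposition~\ref{prop:upper},
\[
\xi n\sigma_2\le\log\Ex\exp\Big(\xi\sum_x(d_x-D)^2\Big)\le\phi(D)+o(D_*^4).
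\]
Hence there is $\eps_n\to0$, independent of $D$, such that $\psi=\phi+\eps_nD_*^4$ is non-negative and satisfies $\psi'\le O\big(\psi/(\zeta D_*)\big)$. As $\phi(0)\le0$, Gr\"onwall's inequality gives $\phi(D_1)\le o(D_*^4)$. Thus
\[
\log\sum_{G\in\Omega}n^{-e(G)/3}\ge\log Z(D_1)\ge3D_1^4/8-o(D_*^4).
\]
Every graph in $\Omega$ has at most $n^{4/3}L^{1/3}$ edges, and $\zeta$ was arbitrary.
\end{proof}

\subsection{The non-split regime}

\begin{cor}\label{cor:lower}
Fix $0<\alpha<1$. If $2(\alpha n)^{4/3}L^{1/3}\le m\le n^{4/3}L^7$, then
\[
|\FF_{n,m}|\ge|\cS_{n,m}|\,(1-\alpha)^m\exp\Big(\big(\kappa\alpha^{4/3}-o(1)\big)(nL)^{4/3}-o(m)\Big).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:gas}, there is $m'\le(\alpha n)^{4/3}L^{1/3}$ for which $|\FF_{\alpha n,m'}|$ is at least $n^{m'/3}\exp\big((\kappa\alpha^{4/3}-o(1))(nL)^{4/3}\big)$. Multiply by $|\cS_{(1-\alpha)n,m-m'}|$ and use~\eqref{eq:union} and~\eqref{eq:shift}.
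\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:approx}(b)]
Let $\eps n^{4/3}L^{1/3}\le m\le(1-\eps)m^*$. We apply Corollary~\ref{cor:lower}, taking $\alpha=\eps/2$ if $m\le n^{4/3}L$, and taking the maximiser in the definition of $c^*$ otherwise. This gives $|\FF_{n,m}|\ge|\cS_{n,m}|e^{c(nL)^{4/3}}$ for some $c=c(\eps)>0$. By~\eqref{eq:shift}, for $1\le t\le m/2$, at most $|\cS_{n,m}|n^{3t}e^{o(m)}$ graphs with $m$ edges are within $t$ changes of a split graph. Taking $t$ to be a small multiple of $n^{4/3}L^{1/3}$ proves Theorem~\ref{thm:approx}(b). Together with Theorem~\ref{thm:MSS}, which covers smaller $m$, this proves Theorem~\ref{thm:main}(a).
\end{proof}

\section{Separating the clique}\label{sec:separate}

In this section and the next, all graphs have at most $n^{4/3}L^4$ edges. We set
\[
\lambda_+=n^{-1/3}L^{10},\qquad\Delta=n^{1/3}L^{60},\qquad\tau=L^{14},\qquad\tau'=L^{79},\qquad n_0=n/L^5.
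\]
All weights use $\lambda\le\lambda_+$. A stage is \emph{negligible} if it costs $O(n^{4/3})$ at $\lambda_+$. Our aim is the following statement.

\begin{prop}\label{prop:separate}
To each $G\in\FF_{n,m}$ one can assign a clique $Q$ and a set $R$ of at most $n-2n_0$ vertices such that $G[R]$ has maximum degree at most $\Delta$ and the following holds. Fix $R$, $m_2$, and $t$, and put $s=n-n_0-|R|$. Consider the graphs $G$ that are assigned $R$ and have exactly $m_2$ edges not inside $R$, at least $t$ of them disjoint from $Q$. For these graphs, the number of possibilities for $G\setminus G[R]$ is at most
\[
e^{O(n^{4/3})}\cdot1.1^{-t}\cdot|\cS_{s,m_2}|.
\]
\end{prop}

We write $e_H(P,P')$ for the number of edges of $H$ with one end in $P$ and the other in $P'$. The first lemma removes dense spots.

\begin{lemma}\label{lem:thin}
Given any subgraph of $G$, we can reveal some of its edges at negligible cost so that the remaining edges form a graph $H$ with the following properties.
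\begin{itemize}
\item[(U)] $e_H(P,P')\le\tau\big(n^{-1/3}|P||P'|+|P|+|P'|\big)$ for all sets $P,P'$ of vertices.
\item[(T)] The ends of each edge of $H$ have at most $\tau'$ common neighbours in $G$ of degree at most $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
While some $P,P'$ violate (U), list them and remove the edges between them. In total, $\sum(|P|+|P'|)\le n^{4/3}L^4/\tau$ and $\sum|P||P'|\le n^{5/3}L^4/\tau$, so this is negligible. Now if $d_y\le\Delta$, then $N(y)$ spans at most $2L^{74}d_y$ of the remaining edges, by (U). Summing over $y$, we see that only $O(n^{4/3}/L)$ edges violate (T), and we list these.
\end{proof}

Put $k=n^{1/3}/L$, so that listing $O(k)$ edges at every vertex is negligible. The second lemma says that it is cheap to describe edges to vertices that have many neighbours in a small set.

\begin{lemma}\label{lem:repel}
Let $X,Y,W$ be known sets of vertices with $Y\cap W=\emptyset$ and $|W|\le z$, where $z\ge n^{2/3}$. Suppose that the vertices of $Y$ have degree at most $\Delta$ and that all edges between $X$ and $W$ have been revealed. Suppose also that for each $y\in Y$ we know a set $I_y\subseteq W$ of its neighbours, and that the graph $\{yw:y\in Y,\,w\in I_y\}$ satisfies \textup{(U)}. Then the edges $xy$ with $x\in X$, $y\in Y$, and $|I_y\setminus N[x]|\ge k$ can be revealed at cost $O(n^{4/3}+|X|zn^{-2/3}L^{104})$.
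\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:thin} to the edges in question, obtaining $H$. Fix $x\in X$. For each $y$ with $|I_y\setminus N[x]|\ge k$, choose $k$ elements of this set in a canonical way. Let $\Gamma_x$ join two such vertices $y$ if their chosen sets intersect. By Fact~\ref{fact}(i), two neighbours of $x$ that are adjacent in $\Gamma_x$ are adjacent in $G$. So by (T), the set $N_H(x)\cap V(\Gamma_x)$ is a union of $\tau'+1$ independent sets of $\Gamma_x$.

Let $S\subseteq V(\Gamma_x)$ have size at least $4\tau z/k$, and put $h=k|S|/(2z)\ge2\tau$. Call $w\in W$ \emph{popular} if at least $h$ vertices of $S$ chose it. Fewer than half of the choices are unpopular, so some $y\in S$ chose a set $P$ of at least $k/2$ popular vertices. Let $P'$ be the closed neighbourhood of $y$ in $\Gamma_x[S]$. Since $|P|\le n^{1/3}$, property (U) gives $h|P|\le\tau(|P|+2|P'|)$. Hence $|P'|\ge k^2|S|/(16\tau z)$.

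By Lemma~\ref{lem:KW}, each of the $\tau'+1$ independent sets can therefore be revealed at cost $O(\tau zL^2/k^2+\lambda_+\tau z/k)=O(zn^{-2/3}L^{25})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
We describe $G\setminus G[R]$ in five stages, defining $Q$ and $R$ along the way.

\smallskip\noindent\textbf{Stage 1.}
List the $2n_0$ vertices of smallest degree and the $O(n^{4/3}/L)$ edges that meet them. From now on we ignore these vertices. Name the set $Z$ of vertices of degree greater than $\Delta$, its complement $B$, and the set $A\subseteq Z$ of vertices of degree greater than $n^{2/3}L^{-10}$. Note that $|Z|\le2nL^{-56}$ and $|A|\le2n^{2/3}L^{14}$. All of this is negligible.

\smallskip\noindent\textbf{Stage 2.}
Name a largest clique $Q$ of $G[A]$ and reveal $G[A]$. We account for this below. Then reveal the rest of $G[Z]$. This is negligible, by Corollary~\ref{cor:crude} applied to $Z\setminus A$ and because $\lambda_+|A||Z|\le n^{4/3}$.

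\smallskip\noindent\textbf{Stage 3.}
Apply Lemma~\ref{lem:thin} to the edges between $Z$ and $B$, obtaining $H$. For each $y\in B$ such that $N_H(y)$ contains $k$ disjoint non-edges, list them and let $I_y$ be their vertex set. If $x\in Z\setminus I_y$ and $|I_y\setminus N[x]|<k$, then $x$ is adjacent to both ends of one of these non-edges, so we already know that $xy\in G$. The other edges between $Z$ and these vertices $y$ are negligible, by Lemma~\ref{lem:repel} with $X=W=Z$ and $z=2nL^{-56}$.

For every other $y\in B$, after listing fewer than $2k$ edges, the rest of $N_H(y)$ is a clique $C_y$. Name a maximal clique $Q_y\supseteq C_y$ of $G[Z]$, at cost $O(L)$ by Fact~\ref{fact}(iv). If $|C_y|<2k$, list $C_y$. If $Q_y\not\subseteq A$, then $\lambda_+|Q_y|\le2n^{1/3}$, and we reveal $C_y$ inside $Q_y$. This is again negligible. Let $I$ be the set of the remaining vertices $y$, and let $R=B\setminus I$. Note that $|I|\le s$.

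\smallskip\noindent\textbf{Stage 4.}
For each $y\in I$, reveal $C_y$ inside $Q_y\subseteq A$. We account for this below.

\smallskip\noindent\textbf{Stage 5.}
Reveal the edges $xy$ with $x\in B$ and $y\in I$, as follows. Let $I_y$ be the first $2k$ vertices of $C_y$. The edges with $|I_y\setminus N[x]|\ge k$ are negligible, by Lemma~\ref{lem:repel} with $X=B$, $W=A$, and $z=2n^{2/3}L^{14}$. For fixed $x$, the set $P'$ of the other vertices $y\in I$ is known. By (U) applied to $N(x)\cap A$ and $P'$, we have $k|P'|\le\tau(L^{60}|P'|+\Delta+|P'|)$. So $|P'|\le L^{O(1)}$, and these edges are negligible too.

\smallskip
All edges not inside $R$ have now been revealed. If $m_2\le n^{4/3}/L$, then the required bound is trivial, so suppose otherwise and let $\lambda$ be matched to $(s,m_2)$. As $s\ge n_0$, Lemma~\ref{lem:split}(c) gives $1.1\lambda\le\lambda_+$. Give weight $\lambda$ to the edges inside $Q$ and to the edges of Stage~4 that meet $Q$, and weight $1.1\lambda$ to all other edges. Each graph being counted then has weight at least $1.1^t\lambda^{m_2}$.

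Let $\omega=|Q|$ and $e(G[A])=\binom\omega2+x$, and put $\beta^2=\omega^2+\omega+x$. For given $Q$ and $x$, the choices of $G[A]$ have weight at most
\[
\lambda^{\binom\omega2+x/2}\exp\big(1.1\sqrt\lambda\,|A|^2\big)\le\lambda^{\beta^2/2}e^{O(n^{4/3})}.
\]
If $b_y=|Q_y\setminus Q|$, then $x\ge b_y(|Q_y|-1)/2$, and hence $(|Q_y|+b_y/10)^2\le\beta^2$. So Stage~4 costs at most $\lambda\sum_{y\in I}(|Q_y|+b_y/10)\le\lambda s\beta$. Finally,
\[
\lambda s\beta-\frac{\beta^2}2\log\frac1\lambda\le\frac{\lambda^2s^2}{2\log(1/\lambda)}.
\]
By Lemma~\ref{lem:split}(b) and (c), the total weight is thus at most $e^{O(n^{4/3})}\lambda^{m_2}|\cS_{s,m_2}|$, as required.
\end{proof}

\section{Graphs of small maximum degree}\label{sec:small}

Let $\GG_{r,m}$ be the family of graphs in $\FF_{r,m}$ with maximum degree at most $\Delta$. The parameters $\Delta$, $L$, and so on are still defined in terms of $n$.

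\begin{prop}\label{prop:small}
There is a constant $C_0$ such that $|\GG_{r,m}|\le e^{-m}|\FF_{r,m}|$ whenever $n_0\le r\le n$ and $C_0n^{4/3}L^{1/3}\le m\le n^{4/3}L^4$.
\end{prop}

We cannot count $\GG_{r,m}$ accurately enough to prove this directly, so we compare the two families by modifying their members. Fix a small absolute constant $\delta>0$ and put $C_0=\delta^{-3}$. Implicit constants do not depend on $\delta$ unless we say so.

\subsection{Light edges}

The first three lemmas hold for every $F\in\GG_{r,m}$ with $r\le n$ and $m\le n^{4/3}L^4$.

\begin{lemma}\label{lem:light}
At negligible cost we can reveal some edges of $F$ so that the remaining edges form a graph $H$ with the following properties.
\begin{itemize}
\item[(L1)] Two vertices that are non-adjacent in $F$ have fewer than $20$ common neighbours in $H$.
\item[(L2)] Each edge of $H$ lies in at most $\tau'$ triangles of $F$.
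\end{itemize}
\end{lemma}

\begin{proof}
Suppose that non-adjacent vertices $x,y$ are joined to $w_1,\dots,w_{20}$ by unrevealed edges. Reveal all the edges on these $22$ vertices. The $w_i$ form a clique. So for $i\ge3$, either $w_i$ is joined to $w_1$ or $w_2$ by a previously revealed edge, or it is joined to $x,y,w_1,w_2$ by four new edges. The outcomes of this step therefore have total weight
\[
O\big(n^4(2\Delta\lambda_+^2+n\lambda_+^4)^{18}\big)\le1/2.
\]
Repeating the step for as long as possible costs at most $\log2$ and ensures (L1). Now apply Lemma~\ref{lem:thin}.
\end{proof}

We fix such an $H$ for each $F$, and call its edges \emph{light}.

\begin{lemma}\label{lem:cherry}
Let $|W|\le z$, and let each $x\in X$ be given a set $I_x\subseteq N_H(x)\cap W$ of size at least $h$. Suppose that no set $\{x:w\in I_x\}$ contains a clique of size $t$, as is always the case for $t=\tau'+2$. If $|X|\ge2tz/h$, then at least $h^2|X|^2/(640z)$ pairs $x,y\in X$ are non-adjacent in $F$ and satisfy $I_x\cap I_y\neq\emptyset$.
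\end{lemma}

\begin{proof}
Let $a_w=|\{x\in X:w\in I_x\}|$. By Fact~\ref{fact}(iii), this set spans at least $(a_w-t)_+^2/8$ non-edges. Moreover, $\sum_w(a_w-t)_+\ge h|X|/2$. Apply the Cauchy--Schwarz inequality and (L1).
\end{proof}

\begin{lemma}\label{lem:chord}
Let $t\ge n^{4/3}$. Let $T$ be a set of at most $t$ edges of $F$, each of which forms a $4$-cycle with three edges that have been revealed. Then we can reveal $T$, together with at most $t$ other edges, at cost $O(t\log L)$.
\end{lemma}

\begin{proof}
Each of these $4$-cycles has a chord. The ends of the chord are joined by a revealed path of length two, and once the chord is revealed, so are the ends of the edge of $T$. At any time there are at most $n\Delta^2$ pairs joined by such a path. Apply~\eqref{eq:cost} twice.
\end{proof}

\subsection{Seeds and containers}

From now on, $r$ and $m$ are as in Proposition~\ref{prop:small}. Put $D=(nL)^{1/3}$. The next lemma finds a $C_4$-free \emph{seed}, given which any edge of $F$ costs $O(\log L)$ rather than $O(L)$.

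\begin{lemma}\label{lem:seed}
$H$ has a $C_4$-free subgraph $S_0$ with $O(rD)$ edges and the following property. Once $S_0$ and $F\setminus H$ have been revealed, any set $T$ of at most $t$ edges of $F$, where $t\ge nD$, can be revealed (with some further edges) at cost $O(t\log L)$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal $C_4$-free subgraph of $H$, and let $S_1$ be a maximal subgraph of $S$ with maximum degree at most $D$. Let $Y$ be the set of vertices of degree $D$ in $S_1$, so that every edge of $S\setminus S_1$ meets $Y$. Let $\Gamma$ join two vertices of $Y$ if they have a common neighbour in $S_1$.

Since $S_1$ is $C_4$-free, convexity shows that every $X\subseteq Y$ with $|X|\ge2n/D$ spans at least $D^2|X|^2/(4n)$ edges of $\Gamma$. For each vertex $v$, the set $\{x\in Y:vx\in S\setminus S_1\}$ is independent in $\Gamma$. By Lemma~\ref{lem:KW} it has a fingerprint $T_v$ of size $O(D)$. Let $S_0$ consist of $S_1$ and the edges $vx$ with $x\in T_v$.

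Given $S_0$, it costs $O(nD)$ to identify $S_1$ and the sets $T_v$. These determine a set of at most $2n^2/D$ pairs containing $S\setminus S_0$. Each light edge lies in $S$ or forms a $4$-cycle with three edges of $S$. We reveal the at most $3t$ edges of $S$ that are needed for $T$, using~\eqref{eq:cost}, and then apply Lemma~\ref{lem:chord}.
\end{proof}

The following lemma places most of the light edges inside a given set in a small container.

\begin{lemma}\label{lem:container}
Let $U$ be a set of at most $u$ vertices, where $u\le n$. There is a set $T$ of $O(\delta m)$ edges of $F$ with the following property. Once $T$ has been revealed, possibly with other edges, information of cost $O_\delta(m)$ identifies a set $M$ of at most $O_\delta(u^3/m)+n^{1.6}$ pairs such that $H[U]\subseteq T\cup M$.
\end{lemma}

\begin{proof}
Partition $U$ into $1/\delta$ classes so that at most $\delta m$ edges of $F$ lie inside classes, and put these edges in $T$. We treat each pair of classes separately. Each edge that we put in $T$ is marked with its role, at total cost $O(m)$. Put $k=\delta^3m/u\ge D$.

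\begin{claim}
Let $H'$ be a set of light edges between two classes $V_1$ and $V_2$, and suppose that no $H'$-neighbourhood of a vertex of $V_1$ contains a clique of size $t$. Then some $O(\delta^3m)$ edges of $H'$ determine a set of $O(tu^2/k)$ pairs that contains the rest of $H'$.
\end{claim}

For each $y\in V_2$, record $k$ of its $H'$-neighbours, or all of them if it has fewer. Call $y$ \emph{full} in the first case. Fix $x\in V_1$. For full $y$, let $I_y$ be the set of its recorded neighbours outside $N[x]$. Let $\Gamma_x$ be the graph on the full vertices with $|I_y|\ge k/2$ in which $y$ and $y'$ are joined if $yy'\notin F$ and $I_y\cap I_{y'}\neq\emptyset$. This graph is known, since $F[V_1]$ and $F[V_2]$ are.

By (L2), every full $H'$-neighbour of $x$ is a vertex of $\Gamma_x$. By Fact~\ref{fact}(i), these neighbours form an independent set. Lemmas~\ref{lem:cherry} and~\ref{lem:KW} give this set a fingerprint of size $O(1+uL/k^2)$, with the rest lying in a known set of size $4tu/k$. In all we use $O(uk+u^2L/k^2)=O(\delta^3m)$ edges, because $m^3\ge\delta^{-9}n^4L$. This proves the claim.

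First apply the claim to all the light edges between $V_1$ and $V_2$, with $t=\tau'+2$. This gives a set $M_0$ of at most $n^{5/3+o(1)}$ pairs. It is too large, and we shall orient its pairs so as to apply the claim again with $t$ constant.

For $wx\in M_0$, let $Y(w,x)$ be the set of $F$-neighbours $x'$ of $x$, in the class of $x$, such that $wx'\in M_0$. Put $j=n^{1/4}$, and repeat the following until $M_0$ is empty.
\begin{enumerate}[label=(\arabic*)]
\item If some $wx\in M_0$ has $|Y(w,x)|\le j$, orient the first such pair from $w$ to $x$ and delete it from $M_0$.
\item Otherwise delete the first pair $wx$ from $M_0$. If it is a light edge, put it in $T$ and list the set $P$ of common neighbours of $w$ and $x$. Then also delete all pairs $w'x'$ such that $w'\in N(w)\setminus P$ is in the class of $w$ and $x'\in N(x)\setminus P$ is in the class of $x$.
\end{enumerate}
The pairs $w'x'$ deleted in (2) are non-edges, since otherwise $ww'x'x$ would be an induced $4$-cycle. By (L2), $|P|\le\tau'$. Choosing $x'\in Y(w,x)\setminus P$ and then $w'\in Y(x',w)\setminus P$, we see that at least $(j-\tau')^2$ pairs are deleted. So only $n^{7/6+o(1)}$ edges are put in $T$ in (2), and listing the sets $P$ is negligible. These data determine the whole process, and every light edge of $M_0\setminus T$ gets oriented.

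For each $w$, take a maximal family of disjoint cliques of size $1/\delta$ among its out-neighbours along light edges. In each such clique, let $wx$ be the edge that was oriented first, and put it in $T$. The rest of the clique lies in the set $Y(w,x)$ at that moment, which has size at most $j$. Over all pairs of classes, this adds at most $\delta m$ edges to $T$ and at most $mj\le n^{1.6}$ pairs to $M$. Finally, the claim applies with $t=1/\delta$ to the remaining edges in each of the two directions.
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $u^*=n^{1/3}m^{1/2}L^{-0.6}\ge n/L$. Given $F$, let $U_j$ be the largest set such that $H[U_j]$ has minimum degree at least $k_j=2^j\delta m/n$. Let $j\ge0$ be minimal such that $|U_j|\le u^*$ or $|U_j|\ge2^{-3j/2}n$, and put $U=U_j$. We count the graphs $F$ in two cases.

\medskip\noindent\textbf{Case 1.} $|U|\le u^*$.

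Here we keep most of the seed and replace everything else by a split graph. By the choice of $j$, the number of light edges not inside $U$ is at most
\[
k_0n+\sum_{i<j}k_{i+1}|U_i|\le8\delta m.
\]
Put $u=\min\{r,u^*\}$, $s=\min\{r,n/L\}$, and $\lambda=L^{0.6}\sqrt m/s\le\lambda_+$. Then $u^3/s\le(u^*)^3L/n$, and so $\lambda u^3/m\le mL^{-0.2}$.

Fix the seed $S_0$, which has $O(\delta^3m)$ edges. Reveal $F\setminus H$. Next, using Lemma~\ref{lem:seed}, reveal the light edges not inside $U$ and the set $T$ from Lemma~\ref{lem:container}. Finally, reveal the edges in $M$, at cost $\lambda|M|=o(m)$. It follows that at most $\lambda^{-(m-e(S_0))}L^{O(\delta m)}$ graphs $F$ have this seed.

The $s$ vertices of smallest degree in $S_0$ meet $O(sD)=O(m/L)$ of its edges, which can be listed at cost $O(m)$. Deleting these vertices leaves a member of $\FF_{r-s,m'}$ for some $m'\le m/2$. By Lemma~\ref{lem:split}(c), $|\cS_{s,m-m'}|\ge(L^{0.1}/\lambda)^{m-m'}$. Hence, by~\eqref{eq:union}, the number of graphs in this case is at most
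\[
L^{O(\delta m)}\sum_{m'\le m/2}|\FF_{r-s,m'}|\,\lambda^{-(m-m')}\le L^{O(\delta m)-m/20}\,|\FF_{r,m}|.
\]
This is at most $e^{-2m}|\FF_{r,m}|$ if $\delta$ is small enough.

\medskip\noindent\textbf{Case 2.} $u=|U|>u^*$.

Here we keep $F-U$ and replace all the edges that meet $U$. Since $u\ge2^{-3j/2}n$, we have
\[
k:=k_j\ge\delta^{-2}nL^{1/3}u^{-2/3}.
\]
Put $h=\delta(uL)^{1/3}$. Keeping each vertex of $U$ with probability $2h/k$, we find a set $W\subseteq U$ of size at most $4hu/k$ in which every $x\in U$ has a set $I_x$ of $h$ light neighbours. Let $\Gamma$ join $x,y\in U$ if $I_x\cap I_y\neq\emptyset$. By Lemma~\ref{lem:cherry}, Lemma~\ref{lem:KW} applies to $\Gamma$ with $\rho=\Omega(hk/u)$ and $z=8(\tau'+2)u/k\le n^{2/3}L^{80}$.

Fix $U$ and $F-U$, and take $\lambda=n^{-1/3}$. For every vertex $v$ of $F$, let $N_v$ be a maximal subset of $N(v)\cap U$ that is independent in $\Gamma$. Listing the sets $I_x$ and the fingerprints of the sets $N_v$ costs
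\[
O\big(uhL+nL+nuL^2/(hk)\big)=O\big(\delta(uL)^{4/3}\big).
\]
By~\eqref{eq:cost}, the rest of the sets $N_v$ can be revealed at cost $O(m\log L)$. If $vy$ is an unrevealed edge with $y\in U$, then there are $x\in N_v$ and $w\in I_x\cap I_y$, and $vxwy$ is a revealed path. So by Lemma~\ref{lem:chord}, the remaining edges cost $O(m\log L)$.

Let $m'$ be the number of edges that meet $U$. We have shown that the number of graphs with given $U$ and $m'$ is at most
\[
|\FF_{r-u,m-m'}|\,n^{m'/3}\exp\big(O(\delta(uL)^{4/3}+m\log L)\big).
\]
Since $m'\ge ku/2\ge2u^{4/3}L^{1/3}$, Corollary~\ref{cor:lower} with $\alpha=1/2$ and Lemma~\ref{lem:split}(c) give
\[
|\FF_{u,m'}|\ge n^{m'/3}\exp\big(\kappa(uL)^{4/3}/3-O(m\log L)\big).
\]
Finally, $u^*<n$ implies that $m<n^{4/3}L^{1.2}$, and hence $(uL)^{4/3}\ge(u^*L)^{4/3}\ge mL^{2/15}$. Using~\eqref{eq:union} and summing over $U$ and $m'$, we find that this case also contributes at most $e^{-2m}|\FF_{r,m}|$, provided that $\delta$ is small.
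\end{proof}

\section{An approximate structural theorem}\label{sec:approx}

We now combine the last two sections. Let $G$ be uniformly random in $\FF_{n,m}$.

\begin{prop}\label{prop:approx}
Let $m\le n^{4/3}L^4$, and let $Q$ and $R$ be as in Proposition~\ref{prop:separate}. Then a.a.s.\ $e(G[R])\le C_0n^{4/3}L^{1/3}$, and all but $O(n^{4/3})$ of the other edges meet $Q$.
\end{prop}

\begin{proof}
Fix $R$ and $m_1=e(G[R])$, and put $r=|R|+n_0$. Adding isolated vertices shows that there are at most $|\GG_{r,m_1}|$ choices for $G[R]$. So the number of graphs with at least $t$ other edges disjoint from $Q$ is at most
\[
e^{O(n^{4/3})}\,1.1^{-t}\,|\cS_{n-r,m-m_1}|\,|\GG_{r,m_1}|.
\]
By~\eqref{eq:union}, the product of the last two factors is at most $|\FF_{n,m}|$. By Proposition~\ref{prop:small}, it is at most $e^{-m_1}|\FF_{n,m}|$ if $m_1\ge C_0n^{4/3}L^{1/3}$. Sum over $R$ and $m_1$.
\end{proof}

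This proves Theorem~\ref{thm:approx}(a) for $m\le n^{4/3}L^4$. In particular, in that range most members of $\FF_{n,m}$ consist of a split graph and $O(n^{4/3}L^{1/3})$ further edges. Corollary~\ref{cor:crude} therefore improves as follows.

\begin{cor}\label{cor:weight}
If $\lambda$ is smaller than a suitable absolute constant, then the induced-$C_4$-free graphs on $k$ given vertices have total weight at most
\[
\exp\Big(O\big((k\log k)^{4/3}+k+\lambda^2k^2/\log(1/\lambda)\big)\Big).
\]
\end{cor}

The next proposition is the starting point for the exact result. It is here that the value of $m^*$ is used.

\begin{prop}\label{prop:stable}
Suppose that $m\ge(1+\eps)m^*$ and $\bar m\ge n^{1/100}$, and let $\lambda$ be matched to $(n,m)$. There is a family $\DD$ of graphs on subsets of $[n]$, of total weight $e^{o(\bar m)}$, such that a.a.s.\ $G$ has a maximal clique $Q$ with $G-Q\in\DD$.
\end{prop}

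\begin{proof}
Passing to subsequences, we may assume that one of the four cases below holds. In each case the description we obtain of $G-Q$ is preserved when $Q$ is enlarged, so we need not insist on maximality. We use repeatedly that $\lambda^m|\FF_{n,m}|\ge n^{-O(1)}w(\ell^*)$, and that $w(\ell^*)\ge w(0)=1$.

\medskip\noindent\textbf{Case 1.} $m\le n^{4/3}L^4$.

Fix $\alpha_0>0$. We count the graphs with $|R|=\alpha n\ge\alpha_0n$ and $m_1=e(G[R])\le C_0n^{4/3}L^{1/3}$. A maximal $C_4$-free subgraph of $G[R]$ belongs to $\CC_{\alpha n}$. Given this subgraph, the rest of $G[R]$ costs $o(m)$, by Lemma~\ref{lem:chord}. So by Theorem~\ref{thm:gas}, there are at most $n^{m_1/3}\exp\big(\kappa(\alpha nL)^{4/3}+o(m)\big)$ choices for $G[R]$.

By Proposition~\ref{prop:separate},~\eqref{eq:shift}, and the definition of $m^*$, the number of graphs with this $R$ is at most
\[
|\cS_{n,m}|\,(1-\alpha)^m\exp\big(\kappa(\alpha nL)^{4/3}+o(m)\big)\le|\cS_{n,m}|\,(1-\alpha_0)^{m-m^*}e^{o(m)}.
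\]
Thus a.a.s.\ $|R|=o(n)$. By Proposition~\ref{prop:approx}, $G-Q$ then consists of an induced-$C_4$-free graph on $o(n)$ vertices and $O(n^{4/3})$ further edges. Such graphs have total weight $e^{o(m)}$, by Corollary~\ref{cor:weight} and Lemma~\ref{lem:split}(a).

\medskip\noindent\textbf{Case 2.} $n^{4/3}L^4\le m\ll n^2$.

Apply Theorem~\ref{thm:cont} with a small $\eta$. The graphs in one container have total weight at most $\lambda^{\frac34\binom u2}e^{5\lambda un}$, which is less than $e^{-m}$ unless $u=O(\ell^*)$. So a.a.s.\ $G$ lies in a container with $u=O(\ell^*)$. By Fact~\ref{fact}(iii), $U$ contains a clique $Q$ that misses $O(\sqrt\eta\,u)$ of its vertices. Given the container and $Q$, the graph $G-Q$ lies in a known set of $O(\sqrt\eta\,\ell^*n+(\ell^*)^2)$ pairs. Since $\lambda\ell^*n\asymp m$ and $\ell^*=o(n)$, the total weight is $e^{O(\sqrt\eta\,m)}$. Now let $\eta\to0$ slowly.

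\medskip\noindent\textbf{Case 3.} $\bar m=\Theta(n^2)$.

Here $\lambda=\Theta(1)$ and $\ell_0=\Theta(n)$. In the manner of Gishboliner and Shapira~\cite{GS}, take a maximal family of disjoint cliques of size $\sqrt n$. Let $A$ be their union and $B$ its complement. By Fact~\ref{fact}(ii), the edges between two of these cliques are determined by their degree sequence, so there are $e^{o(n^2)}$ possibilities for $G[A]$.

As $B$ contains no clique of size $\sqrt n$, Fact~\ref{fact}(v) gives $e(G[B])=O(n^{7/4})$. By Fact~\ref{fact}(i), the sets $N(y)\cap A$ with $y\in B$ span at most $n^{5/2}$ non-edges in total. So by Fact~\ref{fact}(iii), after we list $O(n^{7/4})$ edges, each of these sets is a clique. Let $a=|A|$ and let $\omega$ be the clique number of $G[A]$. By Fact~\ref{fact}(iv), the graphs with given $a$ and $\omega$ have total weight at most
\[
e^{o(n^2)}\max\big\{\lambda^{\binom\omega2},\lambda^{\binom a2}\big\}(1+\lambda)^{\omega(n-a)}.
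\]
Up to the first factor, this is $w(\omega)(1+\lambda)^{-\omega(a-\omega)}$ or $w(a)(1+\lambda)^{-(a-\omega)(n-a)}$. By~\eqref{eq:w}, a.a.s.\ $a-\omega=o(n)$. Then a largest clique of $G[A]$ meets all but $o(n^2)$ edges, which suffices.

\medskip\noindent\textbf{Case 4.} $m=(1-o(1))\binom n2$.

Here $\mu=1/\lambda\to0$ and $\mu n\asymp\sqrt{\bar m\Lambda}$. We reveal non-edges instead of edges, each with weight $\mu$; this divides all weights by $\lambda^{\binom n2}$.

By Fact~\ref{fact}(iii), there is a set $B$ of $O(\sqrt{\bar m})$ vertices whose complement is a clique. For $u\in B$, let $Y_u$ be the set of its non-neighbours outside $B$. Order the set $B_1=\{u\in B:|Y_u|\le\sqrt\mu\,n\}$ by non-increasing $|Y_u|$. Let $I$ be the set of vertices of $B_1$ with no earlier neighbour in $B_1$, and put $i=|I|$. Then $I$ is independent. By Fact~\ref{fact}(ii), each $u\in B_1\setminus I$ has $Y_u\subseteq Y_{u'}$ for some earlier $u'$. Let $W$ be the vertex set of a maximal family of disjoint non-edges of $G-I$, and put $|W|=2\nu$.

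Naming these sets, the order, and the vertices $u'$ costs $O(\sqrt{\bar m}L)=o(\bar m)$. The non-edges inside $I$ have weight $\mu^{\binom i2}$. By Fact~\ref{fact}(iii), the choices for those inside $W$ have total weight at most $(16\mu)^{\nu^2/2}$. The other non-edges inside $B$ cost $\mu|B|^2=o(\bar m)$. The sets $Y_u$ cost at most $\sqrt\mu\,\bar m$ in total for $u\in B\setminus B_1$, at most $\mu ni$ for $u\in I$, and at most $\mu^{3/2}n|B|=o(\bar m)$ for $u\in B_1\setminus I$.

Since $\mu ni=i(n-i)\log(1+\mu)+o(\bar m)$, the graphs with given $i$ and $\nu$ have total weight, on the original scale, at most $e^{o(\bar m)}(16\mu)^{\nu^2/2}w(n-i)$. Hence a.a.s.\ $\nu=o(\ell_0)$ and $i=O(\ell_0)$. The complement $Q$ of $I\cup W$ is a clique, and $G-Q$ has $O(\ell_0)$ vertices and $o(\ell_0^2)$ edges. As $\Lambda\to\infty$, such graphs have total weight $e^{o(\Lambda\ell_0^2)}=e^{o(\bar m)}$.
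\end{proof}

\section{The exact structure}\label{sec:exact}

In this section we prove Theorem~\ref{thm:main}(b). Together with Proposition~\ref{prop:approx}, this also completes the proof of Theorem~\ref{thm:approx}(a). As in~\cite{BMSW,OPT,vdP}, we show that the number of ways to choose a set of defects is outweighed by the constraints that they place on the remaining edges.

\subsection{Removing the defects}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) when $\bar m\ge n^{1/100}$]
Let $p$ be matched to $(n,m)$ and put $d=pq\ell^*$. By Lemma~\ref{lem:split}(a) and the bound $m\ge m^*$,
\begin{equation}\label{eq:d}
d(n-\ell^*)\asymp\bar m,\qquad\ell_0\log(1/q)\asymp d,\qquad d=O(p^2qn),\qquad L/p=o(d).
\end{equation}
Moreover, if $k=o(n-\ell^*)$, then the induced-$C_4$-free graphs on $k$ given vertices have total weight
\begin{equation}\label{eq:inside}
e^{o(dk)}.
\end{equation}
For small $p$ this follows from Corollary~\ref{cor:weight}, because $d\asymp\lambda^2n/\Lambda$ and $d=\Omega(n^{1/3}L^{4/3})$. For $p=\Omega(1)$ it follows from the trivial bound $(1+\lambda)^{k^2}$. Below, $c$ denotes various positive absolute constants, and $\gamma>0$ is a sufficiently small constant.

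\medskip\noindent\textbf{Step 1: there are few defects.}
Let $Q$ be the maximal clique given by Proposition~\ref{prop:stable}. The graphs with given $Q$ and $G-Q$ have total weight at most $w(|Q|)\lambda^{e(G-Q)}$. So by~\eqref{eq:w}, a.a.s.\ $|Q|=\ell^*+o(\ell_0)$. For $u\notin Q$ put $N_u=N(u)\cap Q$. For the same reason, we may ignore any event that has probability $e^{-\Omega(\bar m)}$ when the $N_u$ are independent $p$-random subsets of $Q$.

Let $A'$ be the set of $u\notin Q$ with $|Q\setminus N_u|\le\gamma\ell_0$, and put $A=Q\cup A'$. By Chernoff's bound, a vertex lies in $A'$ with probability at most $e^{-cpqn}$. As $pqn\ell_0\asymp\bar m$, a.a.s.\ $|A'|\le\gamma\ell_0$.

Order the vertices outside $A$ by non-increasing $|N_u|$. Let $T_1$ be the set of those $u$ such that $N_u\subseteq N_{u'}$ for some earlier $u'$. Put $r=\lceil10/p\rceil$. Call a set of $r$ vertices a \emph{sunflower} if each vertex of $Q$ is adjacent to none, one, or all of them. Let $T_2$ be the union of a maximal family of disjoint sunflowers outside $A\cup T_1$. Put $T=T_1\cup T_2$ and $k=|T|$, and let $I$ be the complement of $A\cup T$.

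A given set of $r$ vertices is a sunflower with probability
\[
(q^r+rpq^{r-1}+p^r)^{|Q|}\le e^{-cdr}.
\]
Indeed, the quantity in brackets is at most $1/2$ if $p\le1/2$, and at most $1-cq$ otherwise. Given $N_{u'}$ with $u'\notin A$, the probability that $N_u\subseteq N_{u'}$ is at most $q^{\gamma\ell_0}\le e^{-c\gamma d}$. There are $n^{O(k)}$ ways to choose $T_1$, its order, the vertices $u'$, and the sunflowers. For each choice, expose the sets $N_u$ first for $u\notin T$, then for $u\in T_2$, and then for $u\in T_1$ in order. As $d\gg L$, we conclude:
\begin{itemize}
\item[$(*)$] The constraints on the sets $N_u$ with $u\in T$, given the other sets, contribute a factor of at most $e^{-c\gamma dk}$, even after summing over the choices just listed.
\end{itemize}
By~\eqref{eq:d}, it follows that a.a.s.\ $k=o(n-\ell^*)$.

\medskip\noindent\textbf{Step 2: there are no defects.}
Let $J$ be the graph of non-edges inside $A$. By Fact~\ref{fact}(ii), $I$ is independent. So $G$ is split if $T$ and $J$ are both empty. We fix $A$, and bound the total weight of the remaining graphs that satisfy the conclusions of Step~1, relative to $w(|A|)$. Thus the edges between $A$ and its complement are treated as $p$-random, each edge outside $A$ has weight $\lambda$, and each edge of $J$ has weight $1/\lambda$.

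\emph{The edges outside $A$.} If $v\in T$ is adjacent to $u\in I$, then $N_v\subseteq N_u$, by Fact~\ref{fact}(ii) and because $u\notin T_1$. If $u$ and $u'$ are two such neighbours of $v$, then $N_u\cap N_{u'}=N_v$, by Fact~\ref{fact}(i). Since $I$ contains no sunflower, $v$ has fewer than $r$ neighbours in $I$. By~\eqref{eq:d} and~\eqref{eq:inside}, the edges outside $A$ have total weight at most $n^{O(rk)}e^{o(dk)}=e^{o(dk)}$.

\emph{The non-edges inside $A$.} Every edge of $J$ meets $A'$, and $J$ has maximum degree at most $2\gamma\ell_0$. As $Q$ is maximal, no vertex of $A'$ is isolated in $J$. So the choice of $A'$ is accounted for if we give each edge of $J$ weight $4/\lambda$. Let $J'$ be a maximal subgraph of $J$ with maximum degree at most $h=\lfloor1/p\rfloor$, and put $j=e(J')$. The choices of $J'$ have total weight $n^{O(j)}$.

Every edge of $J\setminus J'$ meets one of the at most $2j/h\le4pj$ vertices of degree $h$ in $J'$. We have $|A|/(\lambda\ell_0)=e^{O(\Lambda)}$. So by~\eqref{eq:cost}, the edges of $J$ at one such vertex cost $O(\gamma\log(1/\gamma)\Lambda\ell_0)$. Since $p\Lambda\ell_0\asymp p^2qn$, the choices of $J$ and $A'$ have total weight at most
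\[
\exp\big(O(\gamma\log(1/\gamma))\,p^2qnj\big).
\]

\emph{The edges between $A$ and $I$.} By Fact~\ref{fact}(i), the two ends of an edge of $J'$ have at most one common neighbour in $I$. So all but at most $j$ vertices of $I$, which we list, have no edge of $J'$ in their neighbourhood. As $j\le h\gamma\ell_0$, there are at least $(n-\ell^*)/2$ such vertices.

If $p>1/2$, then $J'$ is a matching, and each of these vertices has this property with probability $(1-p^2)^j\le e^{-c\Lambda j}$. If $p\le1/2$, then Janson's inequality~\cite[Theorem~2.18]{JLR} bounds the probability by
\[
\exp\bigg(-\frac{(jp^2)^2}{2(jp^2+2jhp^3)}\bigg)\le e^{-p^2j/6}.
\]
In either case, these constraints contribute a factor of at most $e^{-cp^2qnj}$.

\smallskip
We now multiply these bounds by the one in $(*)$, and take $\gamma$ small. By~\eqref{eq:d}, the non-split graphs that satisfy the conclusions of Step~1 have total weight at most
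\[
\sum_a\binom naw(a)\sum_{(j,k)\ne(0,0)}e^{-c\gamma d(j+k)}\le e^{-\Omega(d)}\,n^{O(1)}\lambda^m|\cS_{n,m}|,
\]
where we used Lemma~\ref{lem:split}(b). Since $d\gg L$, the result follows.
\end{proof}

\subsection{Almost complete graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) when $\bar m<n^{1/100}$]
We count the complements $H$, which have $\bar m$ edges and no induced pair of disjoint edges. The complement of a split graph is split, and we may assume that $\bar m\ge2$.

The non-isolated vertices of $H$ form a connected graph. Let $P$ be the set of vertices that are adjacent to a leaf; these form a clique. If there are no leaves, let $P$ consist of a single non-isolated vertex. Let $X$ be the set of vertices outside $P$ of degree at least two. If $X=\emptyset$, then $H$ is split. Otherwise put $a=|P|$ and $x=|X|$, let $t$ be the number of edges that meet $X$, and let $f=\bar m-\binom a2-t$ be the number of leaves.

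By connectivity, $t\ge x+1$. Suppose that $x_2$ vertices of $X$ have degree two. They span at most five edges, so $t\ge2x_2-5$, and we also have $2t\ge3x-x_2$. Hence $5t\ge6x-5$. Together with $t\ge x+1$, this gives $t-x\ge t/11$.

The number of graphs $H$ with these parameters is at most $\binom nan^x(2\bar m)^{2t}\binom{n-a}fa^f$. On the other hand, at least $(2\bar m)^{-2}\binom na\binom{n-a}{f+t}a^{f+t}$ split graphs consist of a clique of size $a$ with $f+t$ pendant edges, since two possible cliques of the same graph differ by exchanging at most one vertex. The ratio of the first number to the second is at most
\[
(2\bar m)^{5t}n^{x-t}\le\big(32\,n^{1/20-1/11}\big)^t.
\]
The sum of this over $a\le2\bar m$ and $1\le x<t$ is $o(1)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

We have not determined the best constant in Theorem~\ref{thm:approx}. Nor have we improved the remaining part of~\cite[Theorem~1.2]{MSS}, which says that a typical member of $\FF_{n,m}$ is quasirandom when $n\ll m\ll n^{4/3}$. The graphs used for the lower bound in Theorem~\ref{thm:gas} have degrees close to $(n\log n/3)^{1/3}$, and this suggests the following description of the first transition.

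\begin{conj}
Let $m_c=\frac12\cdot3^{-1/3}n^{4/3}(\log n)^{1/3}$, and let $G$ be uniformly random in $\FF_{n,m}$. If $n\ll m\le(1-\eps)m_c$, then a.a.s.\ every set of $\Omega(n)$ vertices induces a subgraph with asymptotically the same density as $G$. If $m_c\le m\ll m^*$, then a.a.s.\ the edit distance from $G$ to the nearest split graph is $(1+o(1))m_c$.
\end{conj}

It would also be interesting to find the width of the transition at $m^*$. The two competing structures are far apart there, so we expect the window to be very narrow. Locating it would seem to require lower-order terms in Theorem~\ref{thm:gas}.

\begin{thebibliography}{99}

\bibitem{BMSW} J.~Balogh, R.~Morris, W.~Samotij, and L.~Warnke, \emph{The typical structure of sparse $K_{r+1}$-free graphs}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6439--6485.

\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts, \emph{On the average size of independent sets in triangle-free graphs}, Proc. Amer. Math. Soc. \textbf{146} (2018), 111--124.

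\bibitem{EKR} P.~Erd\H os, D.~J. Kleitman, and B.~L. Rothschild, \emph{Asymptotic enumeration of $K_n$-free graphs}, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II, Accad. Naz. Lincei, 1976, 19--27.

\bibitem{Fa} M.~Farber, \emph{On diameters and radii of bridged graphs}, Discrete Math. \textbf{73} (1989), 249--260.

\bibitem{GS} L.~Gishboliner and A.~Shapira, \emph{Efficient removal without efficient regularity}, arXiv:1709.08159.

\bibitem{GHS} A.~Gy\'arf\'as, A.~Hubenko, and J.~Solymosi, \emph{Large cliques in $C_4$-free graphs}, Combinatorica \textbf{22} (2002), 269--274.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{JPPS} M.~Jenssen, W.~Perkins, A.~Potukuchi, and M.~Simkin, \emph{Non-existence probabilities and lower tails in the critical regime via Belief Propagation}, arXiv:2604.04652.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

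\bibitem{KKS} Y.~Kohayakawa, B.~Kreuter, and A.~Steger, \emph{An extremal problem for random graphs and the number of graphs with large even-girth}, Combinatorica \textbf{18} (1998), 101--120.

\bibitem{KP} M.~Kwan and H.~T. Pham, \emph{Nonlinear lower-tail large deviations at criticality}, arXiv:2610.10233.

\bibitem{MSS} R.~Morris, W.~Samotij, and D.~Saxton, \emph{An asymmetric container lemma and the structure of graphs with no induced $4$-cycle}, J. Eur. Math. Soc. \textbf{26} (2024), 1655--1711. Statement numbers refer to arXiv:1806.03706.

\bibitem{OPT} D.~Osthus, H.~J. Pr\"omel, and A.~Taraz, \emph{For which densities are random triangle-free graphs almost surely bipartite?}, Combinatorica \textbf{23} (2003), 105--150.

\bibitem{vdP} S.~van der Poel, \emph{Excluding an induced star in dense random graphs}, arXiv:2606.22661.

\bibitem{PS} H.~J. Pr\"omel and A.~Steger, \emph{Excluding induced subgraphs: quadrilaterals}, Random Structures Algorithms \textbf{2} (1991), 55--71.

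\end{thebibliography}

\appendix

\section{Estimates for split graphs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
As $p$ runs over $(0,1)$, the quantity $\binom{\ell^*}2+p\ell^*(n-\ell^*)$ varies continuously, with limits $-1/8$ and $\binom n2+1/8$ at the ends. So a matched $p$ exists. Complementation exchanges $p$ with $q$ and $\ell^*$ with $n-\ell^*$, so we may assume that $p\le1/2$. Then $\ell_0=\ell^*=1/2+\Theta(pn/\Lambda)$ and $\bar m=m$. If $pn\le\Lambda$, then $m=O(L)$, contrary to our assumption. So $pn>\Lambda$, which gives (a) and also $\Lambda=O(L)$.

For (b), put $\ell=\lfloor\ell^*\rfloor$ and $N=\ell(n-\ell)$. Then $j=m-\binom\ell2=pN+O(pn)$. The standard lower bound on binomial probabilities gives
\[
\Pr\big(\mathrm{Bin}(N,p)=j\big)\ge\frac1{N+1}\exp\bigg(-\frac{(j-pN)^2}{pqN}\bigg)=n^{-O(1)}.
\]
A split graph has at most $n^2$ cliques of size $\ell$ with independent complement, as any two of them differ by exchanging one vertex. Hence $\lambda^m|\cS_{n,m}|\ge n^{-O(1)}\binom n\ell w(\ell^*)$. Since $n/\ell=e^{O(\Lambda)}$, we also have $\binom na\le\binom n\ell e^{O(\Lambda|a-\ell|)}$, and (b) follows from~\eqref{eq:w}.

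For (c), part (a) gives $\lambda=n^{-1/3+o(1)}$. So $\ell^*\sim\lambda n/\log(1/\lambda)$ and $m\sim\lambda^2n^2/\log(1/\lambda)$, which is the first assertion. For $0\le\ell\le n^{2/3+o(1)}$ we have
\[
\log w(\ell)=\lambda\ell n-\frac{\ell^2}2\log\frac1\lambda+O(n^{1.1}),
\]
and maximising over $\ell$ gives the second. Finally, $\lambda^m|\cS_{n,m}|$ lies between $n^{-O(1)}w(\ell^*)$ and $2^nw(\ell^*)$. Therefore $|\cS_{n,m}|=\lambda^{-m}e^{m/2+o(m)}$, which is the third.
\end{proof}

\end{document}
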